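\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mpr}{M_{\mathrm{pr}}}

\title{Proper actions described by one vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a Lie group $G$ act properly and effectively on a connected
$C^\infty$-manifold, with orbits of codimension $\geq 2$. If there is a free
point, we construct a complete vector field whose flow has centralizer
$G\times\R$, even among homeomorphisms. Without a free point, one vector field
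describes $G$ among diffeomorphisms if and only if some family of vector fields
does. We also answer the question of Turiel and Viruel on finite groups of
homeomorphisms of topological manifolds: a describing flow exists for locally
linear actions and for orientation-preserving ones, but there are
counterexamples in every dimension $\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Inverse Galois Problem} for vector fields asks which transformation
groups can be recovered as the symmetries of a flow. Given a complete vector
field $X$ on a manifold $M$, with flow $\Phi$, let $\Aut(X)$ and $\Aut_0(X)$ be
the groups of diffeomorphisms and of homeomorphisms of $M$ that commute with
every $\Phi_t$. One says that $X$ \emph{describes} a group $G\subset\Diff(M)$ if
$X$ is $G$-invariant and $(g,t)\mapsto g\circ\Phi_t$ is an isomorphism from
$G\times\R$ onto $\Aut(X)$.

Turiel and Viruel \cite{TV1} proved that any finite group of diffeomorphisms of
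a connected manifold of dimension $\geq2$ is described by a vector field, and
Mundet i Riera \cite{MU} showed that on a compact manifold generic invariant
gradients have this property. Turiel and Viruel later replaced $\Aut(X)$ by
$\Aut_0(X)$ for finite groups \cite{TV3}, and found describing vector fields
for non-transitive effective torus actions \cite{TV2}. For a compact connected
group acting with a \emph{free point}, that is a point with trivial isotropy,
they proved that $G$ is the automorphism group of a \emph{pair} of vector fields
\cite{TV4}. Both \cite{TV2} and \cite{TV4} contain actions with no free point
that cannot be described.

Here we treat proper actions of arbitrary Lie groups, which need be neither
compact nor connected. The \emph{cohomogeneity} of such an action is the
codimension of its principal orbits.

\begin{theorem*}
Let a Lie group $G$ act smoothly, properly and effectively on a connected
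manifold $M$, with cohomogeneity $\geq2$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If there is a free point, then there is a complete $G$-invariant vector
field $X$ for which
$$G\times\R\rightarrow\Aut_0(X),\qquad (g,t)\mapsto g\circ\Phi_t,$$
is an isomorphism. In particular $\Aut_0(X)=\Aut(X)$.
\item In general, $G$ is described by one vector field if and only if every
diffeomorphism preserving all the $G$-invariant vector fields belongs to $G$.
\end{enumerate}
\end{theorem*}

A free point always exists when $G$ is discrete or abelian, and the main
theorems of \cite{TV1,TV3} are the case of (1) where $G$ is finite. The bound on
the cohomogeneity is sharp, since no vector field describes the action of $\R$
on $\R^2$ by translations. For compact groups we go one step further: an action
with a free point is described by one vector field exactly when it is not
transitive.

If $G$ is any Lie group and $k\geq2$, the fundamental group of
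$(\mathbb C-\mathbb Z)\times\R^{k-2}$ is free of infinite rank, so it has a
homomorphism to $G$ whose image meets every component. The associated principal
bundle has a connected total space. Hence:

\begin{corollary}
For every Lie group $G$ and every $m\geq\dim G+2$ there is a complete vector
field $X$ on a connected $m$-manifold with $\Aut_0(X)=\Aut(X)\cong G\times\R$.
This applies to every countable group in every dimension $m\geq 2$.
\end{corollary}

The Introduction of \cite{TV1} poses the following problem. Given a finite group
$G$ of homeomorphisms of a connected topological manifold, is there a continuous
flow that \emph{describes} $G$, in the sense that it commutes with $G$ and its
centralizer in the group of homeomorphisms is $G\times\R$? In dimension $\geq2$
a positive answer is given in \cite{TV3} for smoothable actions and for some
other ones, notably free actions on compact $4$-manifolds. We prove:

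\begin{theorem*}
A finite group of homeomorphisms of a connected topological manifold of
dimension $\geq2$ is described by a continuous flow if it acts locally linearly,
or preserves an orientation, or has odd order. On the other hand, in every
dimension $\geq3$ there is an action of $\mathbb Z/2$ on a connected manifold
that no continuous flow describes.
\end{theorem*}

In dimension three we obtain a necessary and sufficient condition. We do not
have such a condition for wild actions in higher dimensions, nor for general
smooth actions of cohomogeneity one.

Our construction builds on the work of Turiel and Viruel. The use of a Morse
function, the labelling of trajectories by chains of rivets and the gluing of
basins come from \cite{TV1}. Labelling a dense set of trajectories, and fixing
the time by a limit circle with one singularity, come from \cite{TV3}. The main
new ingredients are a twist that makes trajectories accumulate on whole
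components of orbits, a source on each non-principal stratum, and a dense
smoothable open set for topological actions.

Section \ref{sec-2} collects the definitions and the facts on proper actions
that we need. Section \ref{sec-3} contains the construction and the proof of
(1), and Section \ref{sec-4} the proof of (2). Cohomogeneity one is studied in
Section \ref{sec-5} and topological manifolds in Section \ref{sec-6}, which
relies on a smoothing result proved in the Appendix. We refer to \cite{HI} for
Differential Topology and to \cite{PA} and \cite[Chapter 2]{DK} for proper
actions.

\section{Preliminary notions}\label{sec-2}

Manifolds and Lie groups are Hausdorff and second countable, and actions are
effective. Unless otherwise stated, manifolds have no boundary and, before
Section \ref{sec-6}, manifolds, actions, functions and vector fields are
$C^\infty$. The identity component of a Lie group $W$ is written $W^0$.

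Consider a continuous flow. A point that is not fixed, and its trajectory, are
called \emph{regular}. A fixed point $z$ is a \emph{rivet} if exactly one
regular trajectory $\gamma$ converges to $z$ as $t\to+\infty$, and exactly one
regular trajectory $\gamma'$ converges to $z$ as $t\to-\infty$. We then say that
$\gamma'$ \emph{follows} $\gamma$; the case $\gamma'=\gamma$ is allowed. A
\emph{chain} is a class of the equivalence relation on regular trajectories
generated by this relation. Its elements are its \emph{links}, and their number
is its \emph{order}. These variants of the notions in \cite{TV1,TV3} are
preserved by any homeomorphism that commutes with the flow.

Let $G$ act properly on a connected manifold $M$, with projection
$\pi\colon M\to M/G$. There are invariant partitions of unity and invariant
Riemannian metrics. In particular, an element of $G$ that is the identity on a
non-empty open set is the neutral element $e$. We use the following facts.

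\begin{enumerate}[label={\rm(P\arabic*)}]
\item Each orbit $Gx$ has a neighborhood, called a \emph{tube}, of the form
$G\times_KV$, where $K=G_x$ is compact and $V$ is an orthogonal representation
of $K$. Its \emph{radial field} is the invariant vector field with flow
$[g,v]\mapsto[g,e^tv]$.

\item The union $\Mpr$ of the principal orbits is open and dense, and
$B=\Mpr/G$ is a connected manifold, whose dimension $k$ is the cohomogeneity.
Over a small ball $\Delta\subset B$ one has
$\pi^{-1}(\Delta)=G/H\times\Delta$, where $H$ is a principal isotropy group. The
group $W=N_G(H)/H$ acts freely on $G/H$ on the right, commuting with $G$, and
its orbits are the sets of points with a given isotropy group.

\item The components of the orbit type sets in $M/G$, called \emph{strata}, form
a locally finite family. If $\pi(x)$ and $\pi(y)$ lie in the same stratum, some
composition of flow maps of complete invariant vector fields sends $x$ into
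$Gy$.
\end{enumerate}

For the last assertion, note that in a tube the stratum of the central orbit
corresponds to $V^K$. The constant vector fields with values in $V^K$, cut off
by an invariant function, move $0$ to all the nearby points of $V^K$.

By a \emph{sheet} we mean a connected component of a set $\{x\mid G_x=H'\}$,
where $H'$ is conjugate to $H$. The sheets form a partition of $\Mpr$, and the
flow of any invariant vector field preserves each of them. By (P2) a sheet $P$
is a principal bundle over $B$, and the components of its fibres are the
$W^0$-orbits. The space $\widetilde B_P$ of these components is a regular
covering of $B$. If there is a free point, then $H=\{e\}$ and the sheets are the
components of $\Mpr$.

The first part of the next lemma is an invariant version of the result in the
Appendix of \cite{TV1}.

\begin{lemma}\label{lem-slow}
\begin{enumerate}[label={\rm(\alph*)}]
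\item Given an invariant vector field $Z$ on an invariant open set $O$, there is
an invariant function $\rho\geq0$ on $M$, positive exactly on $O$, such that
$\rho Z$ extended by zero is smooth.
\item If $X$ is an invariant vector field on $M$ and $\ell$ is an invariant
function that is proper on $M/G$, then $X/(1+(X\ell)^2)$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take invariant functions $\rho_n\geq0$ supported in $O$ such that the sets
$\{\rho_n>0\}$ cover $O$. If the numbers $\varepsilon_n>0$ decrease fast enough,
$\rho=\sum\varepsilon_n\rho_n$ and $\sum\varepsilon_n\rho_nZ$ converge with all
their derivatives on compact sets.

(b) The derivative of $\ell$ along the new field is bounded, so for bounded
times an integral curve stays over a compact subset of $M/G$. Over such a set
the time of existence has a positive lower bound, by invariance.
\end{proof}

\begin{lemma}\label{lem-finite}
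If $X$ describes $G$, then $G\times\R\to\Aut(X)$ is a homeomorphism for the weak
$C^\infty$-topology. Hence every complete vector field commuting with $X$ is the
sum of a fundamental vector field and a constant multiple of $X$.
\end{lemma}

Indeed, $\Aut(X)$ is closed in the Polish group $\Diff(M)$, and a continuous
bijective homomorphism of Polish groups is open.

\section{The main result}\label{sec-3}

\begin{theorem}\label{thm-1}
Let a Lie group $G$ act properly on a connected manifold $M$, with a free point
and cohomogeneity $k\geq2$. Then there is a complete invariant vector field $X$,
with flow $\Phi$, such that $(g,t)\mapsto g\circ\Phi_t$ is an isomorphism from
$G\times\R$ onto $\Aut_0(X)$.
\end{theorem}

Up to and including Proposition \ref{prop-sheet} we only assume that the action
is proper and $k\geq2$, since the same vector field will be used in Section
\ref{sec-4}.

Choose one orbit $Gx_j$ in each non-principal stratum, where
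$j\in J\subset\mathbb N$. Take disjoint tubes $T_j=G\times_{K_j}V_j$ around them,
forming a locally finite family. Let $E_j$ be their radial fields and set
$T_j(a)=\{[g,v]\mid |v|\leq a\}$. Each $E_j$ induces a vector field on
$B\cap\pi(T_j)$, denoted by the same letter.

There is a proper Morse function $\mu\colon B\to\R$, bounded below, with
$E_j\mu<0$ on $B\cap\pi(T_j(1))$ for all $j$. To see this, take a proper
function $\beta_j\geq0$ on the manifold $B\cap\pi(\{|v|=1\})$ and extend it as a
constant along the rays. The functions $j+\beta_j+1/|v|$ define a proper
function on the closed subset $B\cap\bigcup_j\pi(T_j(2))$ of $B$. Patch it with
any non-negative proper function on $B$, without changing it near
$\bigcup_j\pi(T_j(1))$. Then approximate the result by a Morse function in the
strong $C^1$-topology.

By a partition of unity we get a vector field $Y$ on $B$ such that $Y\mu<0$ away
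from the critical points, $Y=E_j$ on $B\cap\pi(T_j(1))$, and
$Y=-\frac12\operatorname{grad}\mu$ in Morse coordinates on a small closed ball
around each critical point. We take these balls disjoint from each other and
from the sets $\pi(T_j(1))$, forming a locally finite family, and we fix over
each of them a trivialization as in (P2). Lift $Y$ to an invariant vector field
on $\Mpr$ that equals $E_j$ on $T_j(1)\cap\Mpr$ and $(0,Y)$ over the balls.

Next we replace every sink by a limit circle. Let $A$ be the set of local minima
of $\mu$ and $\Delta_\alpha$ the ball around $\alpha\in A$. After a dilation,
$\Delta_\alpha$ is the ball of radius $4$ in $\R^2\times\R^{k-2}$ and
$Y=-r\partial_r-y\partial_y$. Here $(r,\theta)$, $\theta\in\R/\mathbb Z$, are
polar coordinates on $\R^2$, and $y\partial_y$ is the radial field of
$\R^{k-2}$. On $\Delta_\alpha$ set
$$Y'=\eta(y)\big(a_1(r)\partial_r+a_2(r)\partial_\theta\big)
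-(1-\eta(y))\,r\partial_r-y\partial_y ,$$
where:
\begin{itemize}
\item $0\leq\eta\leq1$, with $\eta=1$ for $|y|\leq1$ and $\eta=0$ for
$|y|\geq2$;
\item $a_1>0$ on $(0,1)$ and $a_1<0$ on $(1,\infty)$, and $a_1(r)$ equals $r$
near $0$, $1-r$ on $[1/2,3/2]$ and $-r$ for $r\geq2$;
\item $a_2=1$ on $[1/2,3/2]$, and $a_2=0$ near $0$ and for $r\geq2$.
\end{itemize}
Outside the balls $\Delta_\alpha$ put $Y'=Y$. The ball $\Delta_\alpha$ is
positively invariant under $Y'$. The only zero of $Y'$ in it is $\alpha$, and
infinitely many trajectories leave $\alpha$. Every trajectory in
$\Delta_\alpha-\{r=0\}$ tends to the circle $C_\alpha=\{r=1,\ y=0\}$. Writing
$w=(r-1,y)\in\R^{k-1}$ we have
$$Y'=\partial_\theta-w\partial_w\qquad\text{on }\
\Theta_\alpha=\{|w|\leq1/4\}.$$
Let $p_\alpha$ and $q_\alpha$ be the points of $C_\alpha$ with $\theta=0$ and
$\theta=1/2$, and set $\Sigma=\bigcup_\alpha\partial\Theta_\alpha$. A trajectory
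of $Y'$ meets $\Sigma$ at most once, and transversally. The points whose
trajectory misses $\Sigma$ lie on a circle $C_\alpha$ or tend to a zero of $Y'$.
As $Y'$ has no sink, they form a set of measure zero.

Now we twist the lift of $Y'$. Let $\beta\colon\R\to[0,1]$ equal $0$ on
$(-\infty,-1]$ and $1$ on $[1,\infty)$. On $\Theta_\alpha-C_\alpha$ define
$$s=-\log|w|-\theta+\beta(\theta/|w|),\qquad -1/2\leq\theta\leq1/2 .$$
The jumps of the last two terms at $\theta=\pm1/2$ cancel, so $s$ is smooth.
Moreover $s<3$ near $\partial\Theta_\alpha$, and
\begin{equation}\label{eq-s}
Y's=0\qquad\text{wherever }|\theta|\geq|w| .
\end{equation}
Take a curve $c\colon\R\to W^0$ that is neutral on $(-\infty,3]$ and constant on
each interval $[2n,2n+1]$, such that the sequence $c(2n)$ visits every non-empty
open subset of $W^0$ infinitely often. Over $\Theta_\alpha-C_\alpha$ let $Z$ be
the image of $(0,Y')$ under the equivariant diffeomorphism
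$$(u,b)\mapsto\big(u\cdot c(s(b)),\,b\big)$$
of $G/H\times(\Theta_\alpha-C_\alpha)$. Over the rest of
$\Delta_\alpha-\{p_\alpha\}$ set $Z=(0,Y')$, and outside the balls
$\Delta_\alpha$ let $Z$ be the lift of $Y$ chosen before. By \eqref{eq-s},
$Z=(0,Y')$ over a neighborhood of $C_\alpha-\{p_\alpha\}$. Therefore $Z$ is a
smooth invariant lift of $Y'$ over $B-\{p_\alpha\mid\alpha\in A\}$.

It remains to insert rivets. Let $b_1,b_2,\dots$ be distinct points forming a
dense subset of $\Sigma$, and call their $Y'$-trajectories \emph{marked}. If
$b_n\in\partial\Theta_\alpha$, choose on its trajectory $2n$ points of
$\Theta_\alpha$ with $\theta=0$ and $|w|<1/(n+4)$. Let $D$ consist of all these
points and of the points $p_\alpha$. It is closed in $B$ and accumulates only at
the points $p_\alpha$. Let $\rho$ be given by Lemma \ref{lem-slow}(a) for $Z$
and $O=\Mpr-\pi^{-1}(D)$. Let $\chi_j\colon M\to[0,1]$ be an invariant function
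that equals $1$ on $T_j(1/2)$ and is positive exactly on the interior of
$T_j(1)$. Set
$$X_0=\sum_j\chi_jE_j+\Big(1-\sum_j\chi_j\Big)\rho Z,\qquad
X=\frac{X_0}{1+(X_0\ell)^2},$$
where $\ell$ is as in Lemma \ref{lem-slow}(b) and is constant on each $T_j(1)$.
Then $X$ is smooth, invariant and complete, and:

\begin{enumerate}[label={\rm(\alph*)}]
\item $X=E_j$ on $T_j(1/2)$. Every regular trajectory outside $\Mpr$ is a ray
$\{[g,av]\mid 0<a<1\}$, $|v|=1$, of some $T_j$.
\item $X$ vanishes over $D$, and on the rest of $\Mpr$ it is a positive multiple
of $Z$.
\item The projection $\overline X$ of $X$ to $B$ has no periodic regular
trajectory, and its positive half-trajectories are relatively compact in $B$.
\end{enumerate}

By (c), and because the isotropy group is constant on a sheet, we also have:

\begin{enumerate}[label={\rm(\alph*)},start=4]
\item If $g\circ\Phi_t$ and $g'\circ\Phi_{t'}$ agree at a point of a sheet $P$
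lying over a regular point of $\overline X$, then $t=t'$ and they agree on $P$.
\end{enumerate}

The flow of $\overline X$ identifies $\Sigma\times\R$ with an open subset of
$B$. Let $U\subset M$ be its preimage, and let $\kappa\colon U\to\Sigma$ and
$\lambda\colon U\to\R$ be the two projections. Each fibre of $\kappa$ is one
orbit of $G\times\R$. Set $U'=U-\bigcup_n\kappa^{-1}(b_n)$. Since $k\geq2$, the
set $\pi(U')$ has full measure in $B$, so $U'$ meets every sheet in a dense
subset.

\begin{lemma}\label{lem-omega}
If $x\in U'$ and $\kappa(x)\in\partial\Theta_\alpha$, then the $\omega$-limit of
$x$ contains a whole $W^0$-orbit of $\pi^{-1}(q_\alpha)$.
\end{lemma}

\begin{proof}
Up to a change of parameter, the trajectory of $x$ is eventually
$\big(u\cdot c(s(b(t))),b(t)\big)$, where $u\in G/H$ is fixed and $b(t)$ is an
integral curve of $\partial_\theta-w\partial_w$. The successive points of this
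curve with $\theta=1/2$ converge to $q_\alpha$, and $s$ increases by exactly $1$
from each of them to the next. So at these points $s$ takes a value in
$[2n,2n+1]$ for every large $n$. By the choice of $c$, the $\omega$-limit
contains $uW^0\times\{q_\alpha\}$.
\end{proof}

\begin{lemma}\label{lem-chain}
Every $f\in\Aut_0(X)$ preserves $U$, and $\kappa\circ f=\kappa$.
\end{lemma}

\begin{proof}
We first determine the chains. A point over a zero of $Y'$ is not a rivet: near
it $Z=(0,Y')$, so at least two regular trajectories leave it. The points of
$Gx_j$ are not rivets either, as $\dim V_j\geq k\geq2$. A point $(u,p_\alpha)$ is
a rivet, through which the trajectory $\{u\}\times(C_\alpha-\{p_\alpha\})$
follows itself. Any other point of $D$ is isolated in $D$ and regular for $Y'$,
and $Z$ is smooth over a neighborhood of it. So the points over it are rivets,
each joining two consecutive arcs of one trajectory of $Z$.

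The remaining zeros of $X$ lie outside $\Mpr$, and some of them may be rivets.
By (c) and (a), the trajectory arriving at such a rivet is a ray issuing from
some $Gx_j$, which follows no trajectory. The trajectory leaving it lies in
$\Mpr$. Thus these rivets add at most one link to a chain, at its beginning.

Consequently a trajectory in $\kappa^{-1}(b_n)$ belongs to a chain of order
$2n+1$ or $2n+2$, in which exactly $2n$ links come after it. All the other chains
have order $\leq2$. This characterizes $\kappa^{-1}(b_n)$ topologically, so $f$
preserves it.

Next, $U'$ is the set of regular points whose chain has order $\leq2$ and whose
$\omega$-limit contains a regular point. One inclusion is given by Lemma
\ref{lem-omega}. Conversely, if the $\omega$-limit of $x$ contains a regular
point, then $x\in\Mpr$ by (a), and the trajectory of $\pi(x)$ does not converge
to a zero of $\overline X$. So it spirals towards some $C_\alpha$, and either
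$x\in U'$ or $x$ is on the last link of a chain of order $\geq3$.

Hence $f(U')=U'$ and $f(U)=U$. The continuous maps $\kappa\circ f$ and $\kappa$
agree on the dense subset $\bigcup_n\kappa^{-1}(b_n)$ of $U$, so they are equal.
\end{proof}

Fix a sheet $P$, and lift $\mu$ and the original field $Y$ to the covering
$\widetilde B_P$. For each sink $i$ of the lifted field let
$S_i\subset\widetilde B_P$ be its basin of attraction, and let $P_i\subset P$ be
the preimage of $S_i$. The sets $P_i$ are open and disjoint, and their union is
dense in $P$. As the covering may be infinite, the following needs a proof.

\begin{lemma}\label{lem-locfin}
The family $\{S_i\}$ is locally finite.
\end{lemma}

\begin{proof}
The set of points where local finiteness fails is closed, positively invariant
under the lift of $Y$, and invariant under deck transformations. So it is the
preimage of a closed, positively invariant set $F\subset B$. Assume
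$F\neq\emptyset$. Since $\mu$ is proper and bounded below, $\mu_{|F}$ attains its
minimum at some $b$. This point is critical for $\mu$, and $b\notin A$ because
the basins are open and disjoint.

Let $\tilde b$ lie over $b$. By the linear model of $Y$, there is a compact set
$L\subset\widetilde B_P$, on which $\mu<\mu(b)$, that is met by the trajectory
of every point near $\tilde b$ not converging to $\tilde b$. As $L$ has no point
over $F$, it meets only finitely many $S_i$. The same is then true of a
neighborhood of $\tilde b$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-sheet}
Given $f\in\Aut_0(X)$ and a sheet $P$, there is $(g_P,t_P)\in G\times\R$ such
that $f=g_P\circ\Phi_{t_P}$ on $P$. The number $t_P$ is unique.
\end{proposition}

\begin{proof}
Consider a sink $i$, lying over $\alpha\in A$. The lift of $\Delta_\alpha$
around $i$ has exactly one point over $q_\alpha$. This point is a component
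$F_i$ of $P\cap\pi^{-1}(q_\alpha)$. Let $x\in P_i\cap U'$. The projection of its
trajectory to $\widetilde B_P$ enters that lift of $\Delta_\alpha$ and stays
there. So the $\omega$-limit of $x$ contains $F_i$, by Lemma \ref{lem-omega}.

By Lemma \ref{lem-chain}, $f(x)=g\Phi_t(x)$ for some $(g,t)$. Both $f$ and
$g\circ\Phi_t$ commute with the flow, so they agree on the closure of the
trajectory of $x$, and in particular on $F_i$. By (d), the restriction of
$g\circ\Phi_t$ to $P$ does not depend on $x$. Call it $f_i$. By density, $f=f_i$
on the closure $\overline{P_i}$ of $P_i$ in $P$.

By Lemma \ref{lem-locfin} the sets $\overline{P_i}$ form a locally finite closed
cover of $P$. Let $P^*$ be $P$ minus the fibres over the critical points of
$\mu$. It is connected, since $k\geq2$. If $i\neq i'$, a point of
$P^*\cap\overline{P_i}\cap\overline{P_{i'}}$ lies over no ball $\Delta_\alpha$,
hence over a regular point of $\overline X$, and then $f_i=f_{i'}$ by (d).
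Grouping the sets $P^*\cap\overline{P_i}$ according to the map $f_i$ therefore
gives a locally finite partition of $P^*$ into closed sets. So all the $f_i$ are
equal. Uniqueness of $t_P$ follows from (d).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-1}]
Now there is a free point, so the sheets are the components of $\Mpr$ and $g_P$
is unique too. Let $f\in\Aut_0(X)$. We show that $(g_P,t_P)$ does not depend on
$P$.

Call $y\in M$ a \emph{mirror point} if its orbit type set has codimension one at
$y$. In a tube around $Gy$ the group $K=G_y$ acts effectively on $V$ and fixes a
hyperplane. Hence $K=\{e,\sigma\}$, $\dim V^K=k-1\geq1$, and $\sigma$ exchanges
the two sides of the hypersurface of mirror points near $y$. The points that are
neither principal nor mirror points form a closed set, which is a locally finite
union of submanifolds of codimension $\geq2$. Its complement is connected. So it
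suffices to compare the pairs $(g_+,t_+)$ and $(g_-,t_-)$ of the sheets $P_+$
and $P_-$ on the two sides of a mirror point $y$.

The diffeomorphisms in (P3) preserve every sheet. We may therefore assume that
$y=[g,v]\in T_j$, with $v\in V_j^{K_j}$ and $0<|v|<1$. By continuity
$g_+\Phi_{t_+}(y)=g_-\Phi_{t_-}(y)$. As $|v|$ is $G$-invariant and strictly
increasing along the trajectory of $y$, we get $t_+=t_-$, and then
$g_-^{-1}g_+\in G_y=\{e,\sigma\}$. If $g_+=g_-\sigma$, then $f(\sigma x)=f(x)$
for $x$ near $y$ on the positive side, contradicting injectivity. So $g_+=g_-$.

Thus $f=g\circ\Phi_t$ on $\Mpr$ for a single pair $(g,t)$, and by density on $M$.
Finally, $g\circ\Phi_t=\Id$ gives $t=0$ by (d), and then $g=e$.
\end{proof}

\begin{remark}\label{rem-robust}
Let $M$ be a dense invariant open subset of a topological manifold $\widehat M$
on which $G$ acts properly. Let $\psi\colon M\to(0,1]$ be an invariant function
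such that the flow of $\psi X$, extended by the identity, is a continuous flow
on $\widehat M$. Then the centralizer of this flow among the homeomorphisms of
$\widehat M$ is $G\times\R$. Indeed, the proof above used the oriented
trajectories of $X$ but not their speed. By (a) and (c), each positive
half-trajectory in $M$ lies over a compact subset of $M/G$, whose preimage is
closed in $\widehat M$. So the new fixed points are not rivets, the chains and
$\omega$-limits do not change, and the same proof applies.
\end{remark}

\section{Actions with no free point}\label{sec-4}

Let $\widehat G$ be the group of diffeomorphisms of $M$ that preserve every
$G$-invariant vector field. Then $G\subset\widehat G$, with equality exactly when
$G$ is the automorphism group of some family of vector fields. Let $\mathcal I$
be the space of functions on $M$ annihilated by all the invariant vector fields.
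For $\tau\in\mathcal I$ put $\Phi_\tau(x)=\Phi_{\tau(x)}(x)$. As $X\tau=0$, this
is an automorphism of $X$, with inverse $\Phi_{-\tau}$.

\begin{theorem}\label{thm-2}
Let a Lie group $G$ act properly on a connected manifold $M$, with cohomogeneity
$k\geq2$. The vector field $X$ of Section \ref{sec-3} satisfies
$$\Aut(X)=\{h\circ\Phi_\tau\mid h\in\widehat G,\ \tau\in\mathcal I\}.$$
Moreover, $G$ is described by some vector field if and only if $\widehat G=G$,
and in that case $X$ describes it.
\end{theorem}

\begin{lemma}\label{lem-linear}
Let $K\subset O(V)$ be a compact group that is not transitive on the unit
sphere. If $\varphi\in GL(V)$ and $\varphi(v)\in\R^+Kv$ for all $v\neq0$, then
$|\varphi(v)|=|\det\varphi|^{1/\dim V}|v|$ for all $v$.
\end{lemma}

\begin{proof}
The sets $\R^+Kv$ form a partition of $V-\{0\}$ into closed sets. The linear
maps with determinant $\pm1$ that preserve each of them form a closed group
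$K'\supset K$.

Suppose that $K'$ is unbounded. Then a sequence $\varphi_n/\|\varphi_n\|$, with
$\varphi_n\in K'$, converges to a singular map $L\neq0$, and $Lv\in\R^+Kv$
whenever $Lv\neq0$. Fix $v_0\neq0$ in $\ker L$. For $v\notin\ker L$ and
$\varepsilon>0$ we have $L(v_0+\varepsilon v)=\varepsilon Lv$, so
$v_0+\varepsilon v\in\R^+Kv$. Letting $\varepsilon\to0$ gives $v_0\in\R^+Kv$.
Thus $\R^+Kv_0$ is dense and $K$ is transitive on the sphere, a contradiction.

So $K'$ is compact and preserves some norm on $V$. If $\varphi\in K'$ and
$\varphi(v)=agv$ with $a>0$ and $g\in K$, this norm shows that $a=1$. Hence
$K'\subset O(V)$, and the lemma follows by rescaling $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Let $f\in\Aut(X)$. Define $\tau\colon\Mpr\to\R$ by $\tau=t_P$ on each sheet $P$,
as in Proposition \ref{prop-sheet}. We claim that $\tau$ extends to a smooth
function on $M$. On $U$ it is smooth, since there $\tau=\lambda\circ f-\lambda$.

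Let $R_j$ be the saturation of $T_j(1/2)$ by the flow. By (a), the flow
identifies $R_j$ equivariantly with the vector bundle $G\times_{K_j}V_j$ over
$Gx_j$, in such a way that $\Phi_t$ is multiplication by $e^t$. If $v$ is a
principal point of the fibre over $z$, then
\begin{equation}\label{eq-f}
f(v)=e^{\tau(v)}gv\quad\text{for some }g\in G .
\end{equation}
Applying $\Phi_t$ and letting $t\to-\infty$ gives $f(z)=gz$. So $f$ preserves
$Gx_j$ and $R_j$, and sends fibres to fibres. Its restriction $f_z$ to the fibre
over $z$ is smooth and positively homogeneous of degree one, hence linear.
Choose $g_0\in G$ with $g_0z=f(z)$. By \eqref{eq-f}, the density of principal
points and the compactness of $G_z$, the map $g_0^{-1}\circ f_z$ sends every
$v\neq0$ into $\R^+G_zv$. As $k\geq2$, Lemma \ref{lem-linear} applies and gives
$$\tau(v)=\frac{\log|\det f_z|}{\dim V_j},$$
where the determinant is taken in orthonormal bases. The right-hand side is a
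smooth function of $z$, so $\tau$ extends smoothly to $R_j$.

By (P3), any point of $M$ is sent into $U$ or into some $R_j$ by a
diffeomorphism that preserves all the sheets, and hence $\tau$. The local
extensions so obtained agree, by density of $\Mpr$. This proves the claim.

Invariant vector fields are tangent to the sheets, so $\tau\in\mathcal I$. The
diffeomorphism $h=f\circ\Phi_{-\tau}$ equals $g_P$ on each sheet $P$. For the
same reason it preserves every invariant vector field on $\Mpr$, and so on $M$.
Thus $h\in\widehat G$, which proves the formula for $\Aut(X)$.

Suppose that $\widehat G=G$. To see that $X$ describes $G$ it is enough, by (d),
to show that $\mathcal I$ consists of constants. Otherwise, composing with a
function on $\R$, we find a bounded $\tau\in\mathcal I$ that vanishes on a
non-empty open set but not everywhere. For any fundamental vector field $\xi$,
the field $\tau\xi$ is complete and commutes with all the invariant vector
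fields. Its flow lies in $\widehat G=G$ and is the identity on an open set, so
$\tau\xi=0$. Then $\xi$ vanishes on an open set and $\xi=0$. Thus $G$ is
discrete. But then the invariant vector fields span the tangent spaces of
$\Mpr$, and $\tau$ is constant, a contradiction.

Conversely, let $X'$, with flow $\Phi'$, describe $G$, and let
$h\in\widehat G$. Then $h=g\circ\Phi'_t$ for some $(g,t)$, so
$\Phi'_t\in\widehat G$. An element of $\widehat G$ preserves the product of any
invariant function and any invariant vector field, so it preserves all invariant
functions. Hence $\Phi'_t$ induces the identity on $B$.

If $t\neq0$, then $\Phi'$ induces a circle action on $B$, possibly trivial. Since
$\dim B\geq2$, for every $n$ there are non-zero bounded invariant functions
$\rho_1,\dots,\rho_n$ on $M$, with disjoint supports, such that $X'\rho_i=0$.
Consider the fields $\rho_iX'$, replacing any one that is identically zero by a
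non-zero field with compact support in $\{\rho_i\neq0\}$. They are complete and
linearly independent, and they commute with $X'$. For $n>\dim G+1$ this
contradicts Lemma \ref{lem-finite}. So $t=0$ and $h\in G$.
\end{proof}

\begin{example}
Let $O(n)$, $n\geq3$, act on the first factor of $\R^n\times\R$. There is no free
point. An element of $\widehat{O(n)}$ preserves the invariant functions, the
radial field of $\R^n$ and the unit field of $\R$, so it belongs to $O(n)$. Thus
one vector field describes $O(n)$. The group $SO(n)$ has the same invariant
vector fields, so none describes it (compare the linear examples in
\cite{TV4}).
\end{example}

\section{Actions of cohomogeneity one}\label{sec-5}

Theorems \ref{thm-1} and \ref{thm-2} both fail for $k=1$, even for free actions
and smooth automorphisms.

\begin{example}
Let $G=\R$ act on $\R^2$, with coordinates $(u,s)$, by translations in $u$. Then
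$\widehat G=G$. Suppose that $X=a(s)\partial_u+b(s)\partial_s$ describes $G$.

Assume first that $a$ and $b$ are both flat at some $s_0$. The field equal to $X$
for $s\geq s_0$ and to $0$ elsewhere is smooth and complete, and commutes with
$X$. By Lemma \ref{lem-finite} it is a constant multiple of $X$. So $X$ vanishes
on a half-plane, which contradicts the same lemma.

Otherwise we find infinitely many linearly independent bounded first integrals
$\tau$ of $X$, and the fields $\tau\partial_u$ contradict Lemma
\ref{lem-finite}. If $b\equiv0$, take functions of $s$. If not, let $I$ be a
component of the open set of points near which $a$ is a smooth multiple of $b$.
The zeros of $b$ in $I$ have finite order, so $a/b$ is smooth on $I$. Let $c$ be
a primitive of it. At a finite end of $I$ the order of vanishing of $a$ is less
than that of $b$, so $|c|\to\infty$ there. Hence, for any compactly supported
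$\beta$, the function $\beta(u-c(s))$ on $\R\times I$ extends by zero to a smooth
first integral.
\end{example}

For compact groups this cannot happen. The next result contains the main theorem
of \cite{TV2}.

\begin{theorem}\label{thm-3}
An action of a compact Lie group $G$ on a connected manifold $M$, with a free
point, is described by one vector field if and only if it is not transitive.
\end{theorem}

\begin{proof}
If the action is transitive, then $M=G$ and an invariant flow consists of right
translations. So it is relatively compact in $\Diff(M)$, which Lemma
\ref{lem-finite} forbids for a describing field. By Theorem \ref{thm-1} it
remains to treat $k=1$. Then $M/G$ is a connected $1$-manifold, whose boundary
consists of the non-principal orbits.

As in \cite[Proposition 2.1]{TV4}, take left-invariant vector fields
$\xi_1,\xi_2$ on $G$ whose one-parameter subgroups generate a dense subgroup of
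$G^0$. Choose a finite set $\Lambda\subset M/G$, of even cardinality $\geq4$,
that contains the boundary and has two consecutive interior points $b_1,b_2$.
Choose distinct non-zero numbers $a_b$, $b\in\Lambda$, whose signs alternate
along $M/G$. By a partition of unity, and slowing down outside a compact set, we
obtain a complete invariant vector field $X$ such that:
\begin{itemize}
\item its projection does not vanish outside $\Lambda$;
\item near $O_b=\pi^{-1}(b)$, for $b\neq b_1,b_2$, it is $a_b$ times the radial
field of a tube;
\item in a trivialization $G\times I$ over an interval $I$ around $[b_1,b_2]$,
$$X=a(s)\partial_s+\chi_1(s)\xi_1+\chi_2(s)\xi_2 .$$
Here $a(s)=a_{b_i}(s-b_i)$ and $\chi_i=1$ near $b_i$, and some
$s_0\in(b_1,b_2)$ separates the supports of $\chi_1$ and $\chi_2$.
\end{itemize}
Let $R_b$ be the set of points tending to $O_b$ as $a_bt\to-\infty$. These open
sets cover $M$. The flow identifies $R_b$ with the normal bundle of $O_b$, so
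that $\Phi_t=e^{a_bt}\Psi_t$. Here $\Psi_t$ is right translation by
$\exp(t\xi_i)$ if $b=b_i$, and the identity otherwise.

Let $f\in\Aut(X)$. It preserves the set $\bigcup O_b$ of recurrent points. The
normal vectors of the compact manifold $O_b$ grow at the rate $a_b$, so
$f(O_b)=O_b$ and $f(R_b)=R_b$. Take times $t_n$ with $a_bt_n\to-\infty$ and
$\Psi_{t_n}\to\Id$. Passing to the limit in
$f=\Phi_{-t_n}\circ f\circ\Phi_{t_n}$ shows that on $R_b$ the map $f$ equals its
normal derivative along $O_b$. Thus $f$ is a vector bundle automorphism of
$R_b$, and so it commutes with $\Psi$.

The generator of $\Psi$ on $R_{b_i}$ equals $\xi_i$ on $G\times\{s_0\}$. Indeed,
both fields agree near $O_{b_i}$ and commute with $X$ between $b_i$ and $s_0$.
Identify $R_{b_1}\cap R_{b_2}$ with the group $G\times\R$ by
$(u,t)\mapsto\Phi_t(u,s_0)$. Then $f$ commutes with the right translations by
$\R$, by $\exp(\R\xi_1)$ and by $\exp(\R\xi_2)$, hence with those by
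$G^0\times\R$. So on $G^0\times\R$ it is a left translation, that is, it equals
some $g\circ\Phi_t$.

Therefore $h=(g\circ\Phi_t)^{-1}\circ f$ is the identity on one component of
$M-\bigcup O_b$. Let $C$ be any such component on which $h=\Id$, and let $R$ be a
component of some $R_b$ that meets $C$. Then $C$ is a component of $R-O_b$, so it
meets every fibre of $R$ in a non-empty open set. By linearity $h=\Id$ on $R$.
Since $M$ is connected, $h=\Id$ everywhere. Finally, $g\circ\Phi_t=\Id$ forces
$t=0$ by projection to $M/G$, and then $g=e$.
\end{proof}

\section{Actions on topological manifolds}\label{sec-6}

Let a discrete group $G$, for instance a finite one, act properly by
homeomorphisms on a connected topological manifold $M$ of dimension $m\geq2$.
Fix an invariant metric $d$ on $M$ \cite{PA}. A point $y$ is a \emph{tame mirror
point} if $G_y$ has order two and acts, in some chart around $y$, as the
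reflection in a hyperplane. Let $M_1$ be the set of points that are free or tame
mirror points. It is open, and it is dense by Newman's theorem \cite{NE}.

\begin{theorem}\label{thm-4}
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $M_1$ is connected, then a continuous flow describes $G$. This is the
case if the action is locally linear, if it preserves an orientation of $M$, or
if $G$ has no element of order two.
\item If $m=3$ and a continuous flow describes $G$, then $M_1$ is connected.
\item For every $m\geq3$ there is an action of $\mathbb Z/2$ on a connected
$m$-manifold that no continuous flow describes. For $m=3$ the manifold can be
taken to be $S^3$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(1)}]
By Proposition \ref{prop-A} in the Appendix, $M_1$ contains a dense, connected,
invariant open set $N$ with a smooth structure for which the action is smooth.
Let $X$ be the vector field of Theorem \ref{thm-1} on $N$. We may assume
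$N\neq M$. Set $\delta(x)=d(x,M-N)$.

Exhaust $N/G$ by compact sets $F_n\subset\operatorname{int}F_{n+1}$, empty for
$n\leq0$. There is $\varepsilon_n>0$ such that, for times
$|t|\leq\varepsilon_n$, the flow of $X$ moves each point $x$ over $F_n-F_{n-1}$
by at most $\delta(x)$ and keeps it over $F_{n+1}-F_{n-2}$. Take a smooth
invariant $\psi\colon N\to(0,1]$ with $\psi\leq\varepsilon_n$ over
$F_{n+1}-F_{n-2}$ for all $n$. For $|t|\leq1$ the flow of $\psi X$ moves each $x$
by at most $\delta(x)$. So it extends by the identity to a continuous flow on
$M$, which describes $G$ by Remark \ref{rem-robust}.

For a locally linear action, $M-M_1$ is locally a finite union of linear
subspaces of codimension $\geq2$, so $M_1$ is connected. In the other two cases,
Smith theory shows that the fixed set of an element of prime order $p$ has
cohomological dimension $\leq m-2$ modulo $p$, and so separates no connected open
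set \cite[Chapters I and V]{BO}. These fixed sets form a locally finite family
whose complement is the set of free points. Hence this set is connected, and so
is $M_1$.
\end{proof}

The negative statements rest on the following observation.

\begin{lemma}\label{lem-split}
Let $\Phi$ be a continuous flow on $M$. Suppose that $M=M'\cup M''$, where $M'$
and $M''$ are proper closed subsets invariant under $\Phi$, and that $\Phi$ fixes
$M'\cap M''$ pointwise. Then $\Phi$ does not describe $G$.
\end{lemma}

\begin{proof}
Let $f_s$ equal $\Phi_s$ on $M'$ and the identity on $M''$. This is a flow
commuting with $\Phi$. If $\Phi$ describes $G$, then $f_s=g_s\circ\Phi_{t_s}$,
where $s\mapsto g_s$ is a homomorphism. As $G$ is countable, $g_s=e$ for
uncountably many $s$. For these values $\Phi_{t_s}=\Id$ on $M''$ and
$\Phi_{s-t_s}=\Id$ on $M'$. So on one of the two sets, the closed group of times
that act trivially is uncountable, hence equal to $\R$.

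Thus $\Phi$ is trivial on some ball. All the homeomorphisms supported in this
ball commute with $\Phi$, whereas the elements of $G\times\R$ have only
countably many different restrictions to it. This is a contradiction.
\end{proof}

We also need Whitney's local cross-sections \cite{WH}. Let $\Phi$ be a flow on a
locally compact metric space, and suppose $\Phi_a(y)\neq y$ with $a>0$. The
function $x\mapsto\int_0^a d(y,\Phi_t x)\,dt$ has derivative
$d(y,\Phi_ax)-d(y,x)$ along the flow, which is positive near $y$. So the flow
identifies an open neighborhood of $y$ with $S\times(-\varepsilon,\varepsilon)$,
where $S$ is the level set through $y$ intersected with a small ball. If the flow
commutes with a group of isometries fixing $y$, this group preserves $S$.

\begin{proof}[Proof of {\rm(2)}]
Let $\Phi$ commute with $G$, and let $y$ be a regular point. Take a
$G_y$-invariant cross-section $S$ at $y$. Since $S\times\R$ is a $3$-manifold,
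$S$ is a homology $2$-manifold, hence a surface \cite[V.16]{BR}. Finite groups
act locally linearly on surfaces, by the theorem of Ker\'ekj\'art\'o (see
\cite{KO}). So $G_y$ acts linearly in a chart around $y$, and some neighborhood
of $y$ meets $M_1$ in a connected set.

If $M_1$ is disconnected, let $C$ be one of its components, and let $M'$ and
$M''$ be the closures of $C$ and $M_1-C$. Both are invariant under $\Phi$, and we
have just seen that $M'\cap M''$ has no regular point. Lemma \ref{lem-split}
applies.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
First let $m\geq4$. Daverman and Walsh \cite{DW} constructed a compact connected
metric space $T$ that contains no embedded $2$-cell and such that $T\times\R$ is
an $m$-manifold (see also \cite{HR}). Let $\mathbb Z/2$ act on $M=T\times\R$ by
$(x,s)\mapsto(x,-s)$. A flow commuting with this action preserves the fixed set
$T\times\{0\}$ and its two sides. Suppose that it moves a point of the fixed set.
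Then $T$ has an open subset $S\times(-\varepsilon,\varepsilon)$. As
$S\times\R^2$ is an $m$-manifold, $S$ is locally path connected and has no
isolated point, so it contains an arc. Then $T$ contains a $2$-cell, which is
false. Hence the flow fixes $T\times\{0\}$ pointwise, and Lemma \ref{lem-split}
applies to the two halves of $M$.

For $m=3$ it suffices, by (2), to find an involution $\sigma$ of $S^3$ whose
fixed set $F$ separates $S^3$ and has no tame mirror point. We iterate Bing's
example \cite{BI}: the double of the solid horned sphere is $S^3$. The involution
exchanging the two halves is tame at all its fixed points outside a Cantor set.
Near each point of this Cantor set there are arbitrarily small loops that are
essential in the complement of the fixed sphere. Call a closed ball
\emph{standard} for an involution if, in some chart, it is a round ball preserved
by a linear reflection. The closed complement of a standard ball for Bing's
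involution is a ball, by the generalized Schoenflies theorem. So inside any
standard ball we can replace a given involution by a copy of Bing's, with no
change on the boundary.

Let $\sigma_0$ be a reflection of $S^3$. Given $\sigma_{n-1}$, with fixed sphere
$F_{n-1}$, choose finitely many disjoint standard balls of diameter $<2^{-n}$,
such that every point of $F_{n-1}$ is within $2^{-n}$ of one of them. We take
them disjoint from the boundaries and the Cantor sets of all earlier balls.
Making the replacement in each of them gives $\sigma_n$. The $\sigma_n$ converge
uniformly to an involution $\sigma$ that preserves all the balls. Hence the
family of balls is locally finite outside the fixed set $F$ of $\sigma$, and the
two sides of $F_n$ stabilize near every point of $S^3-F$. So $S^3-F$ is the union
of two disjoint non-empty open sets exchanged by $\sigma$.

A point of $F$ lies in infinitely many balls or in $F_n$ for all large $n$. Thus
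the union of the Cantor sets is dense in $F$. Tame mirror points form an open
subset of $F$, so it is enough to show that a point $y$ in the Cantor set of a
ball $D_0$, of step $n$ say, is not tame for $\sigma$.

The maximal later balls $D$ inside $D_0$ are disjoint and standard for
$\sigma_n$, and $\sigma=\sigma_n$ on $D_0$ outside their interiors. Each of the
two sides of $F$ meets $\partial D$ in an open hemisphere. The identity of this
hemisphere extends to a map from the part of $D$ on that side into the
corresponding half of $D-F_n$, because this half is convex in a chart. We thus
get a continuous map $\varrho\colon D_0-F\to D_0-F_n$ that is the identity
outside the interiors of the balls $D$.

Take a small loop near $y$ that is essential in $D_0-F_n$. It meets only finitely
many balls $D$, and it can be pushed off their interiors within $D_0-F_n$. It
remains small, since $y$ lies in no $D$ and the diameters tend to zero. If $y$
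were tame for $\sigma$, this loop would contract in $D_0-F$. Applying $\varrho$,
it would contract in $D_0-F_n$, a contradiction.
\end{proof}

\section{Appendix}\label{sec-A}

Here we prove the smoothing result used in Section \ref{sec-6}. We rely on the
following theorems. Manifolds of dimension $\leq3$ are smoothable \cite{MO}, and
so are connected non-compact $4$-manifolds \cite[Section 8.2]{FQ}; in both cases
a boundary is allowed. In dimension $m\geq5$, by \cite[Essays I and IV]{KS}:
\begin{enumerate}[label={\rm(S\arabic*)}]
\item A manifold is smoothable if its tangent microbundle is stably isomorphic to
a vector bundle. Every microbundle over a graph has this property.
\item Any two smoothings of $\R^m$ are concordant. Consider a smooth manifold, a
closed subset $C$, and a smoothing of an open neighborhood of $C$ that is
concordant to the induced one. Then some smoothing of the whole manifold agrees
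with the new one near $C$.
\end{enumerate}

\begin{proposition}\label{prop-A}
Let a discrete group $G$ act properly on a connected topological manifold $M_1$
of dimension $m\geq2$, all of whose points are free or tame mirror points. Then
$M_1$ has a dense, connected, invariant open subset with a smooth structure for
which the action is smooth.
\end{proposition}

\begin{proof}
The quotient $Q=M_1/G$ is a connected manifold with boundary. It suffices to find
a dense smoothable open subset of $Q$ with connected preimage. Its smooth
structure then lifts to the free points, and extends over the mirror points by
doubling a smooth collar. If $m\leq3$ take $Q$ itself, and if $m=4$ remove one
interior point. From now on $m\geq5$.

Take relatively compact open balls $O_i\subset M_1$, with centers $o_i$, whose
images form a locally finite cover of $Q$. We choose them so that $G_{o_i}$ acts
linearly on $O_i$ and $gO_i\cap O_i=\emptyset$ for $g\notin G_{o_i}$. For each
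$i$ there are finitely many $(j,g)$ with $O_i\cap gO_j\neq\emptyset$. For each of
them choose a free point in this intersection, and join it to $o_i$ and to $go_j$
by radial segments. The image $\Gamma\subset Q$ of all these segments is a
locally finite union of arcs, so it is closed and has dimension $\leq1$. It meets
$\partial Q$ in a discrete set. Its preimage is connected, because the balls
$gO_i$ cover the connected space $M_1$.

Since $\dim\Gamma\leq1$, the set $\Gamma$ has arbitrarily fine covers by open
subsets of $Q$ with no triple intersection. As $Q$ is an ANR, if such a cover is
fine enough, the inclusion in $Q$ of its union $Q_0$ factors up to homotopy
through its nerve, which is a graph. By (S1), $Q_0-\partial Q$ is smoothable.

Around the points of $\Gamma\cap\partial Q$ take a locally finite family of
disjoint coordinate half-balls in $Q_0$. By (S2) we may assume that the smoothing
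of $Q_0-\partial Q$ is the coordinate one on the interiors of smaller
half-balls. Add the flat faces of these smaller open half-balls to
$Q_0-\partial Q$, and let $Q_1$ be the component of the result that contains
$\Gamma$. It is open and smoothable. Every component of its preimage maps onto
$Q_1$, and so meets the connected preimage of $\Gamma$. Hence the preimage of
$Q_1$ is connected.

Finally we spread $Q_1$ densely. Let $(z_n)$ be a dense sequence in
$Q-\partial Q$. We define homeomorphisms $h_n$ of $Q$ and compact sets
$K_n\subset Q_1$, starting with $h_0=\Id$ and any $K_0\neq\emptyset$. If
$z_n\in h_n(K_n)$, put $h_{n+1}=h_n$. Otherwise, the component $C$ of
$Q-h_n(K_n)$ containing $z_n$ has a frontier point in $h_n(K_n)$, so it meets the
open set $h_n(Q_1)$. An isotopy with compact support in the connected manifold
$C-\partial Q$ moves a point of $h_n(Q_1)$ to $z_n$. Let $h_{n+1}$ be $h_n$
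followed by the end of this isotopy. In both cases choose $K_{n+1}$ containing
$h_{n+1}^{-1}(z_n)$ and a neighborhood of $K_n$, in such a way that the $K_n$
exhaust $Q_1$.

Since $h_{n+1}=h_n$ on $K_n$, the $h_n$ converge on $Q_1$ to an open embedding
$h$, whose image contains every $z_n$. The isotopies lift to equivariant
isotopies of $M_1$, the $n$-th one being stationary over $h_n(K_n)$. So $h$ lifts
to a homeomorphism between the preimages of $Q_1$ and $h(Q_1)$. Thus $h(Q_1)$ is
open, dense and smoothable, and its preimage is connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} R.H.\ Bing, \emph{A homeomorphism between the $3$-sphere and the sum
of two solid horned spheres}, Ann.\ of Math.\ \textbf{56} (1952), 354--362.

\bibitem{BO} A.\ Borel, \emph{Seminar on Transformation Groups}, Ann.\ Math.\
Stud., vol.\ 46, Princeton University Press 1960.

\bibitem{BR} G.E.\ Bredon, \emph{Sheaf Theory}, second edition, GTM 170, Springer
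1997.

\bibitem{DW} R.J.\ Daverman, J.J.\ Walsh, \emph{A ghastly generalized
$n$-manifold}, Illinois J.\ Math.\ \textbf{25} (1981), 555--576.

\bibitem{DK} J.J.\ Duistermaat, J.A.C.\ Kolk, \emph{Lie Groups}, Springer 2000.

\bibitem{FQ} M.H.\ Freedman, F.\ Quinn, \emph{Topology of $4$-Manifolds},
Princeton University Press 1990.

\bibitem{HR} D.M.\ Halverson, D.\ Repov\v s, \emph{Survey on the generalized
R.L.\ Moore problem}, arXiv:1201.3897.

\bibitem{HI} M.W.\ Hirsch, \emph{Differential Topology}, GTM 33, Springer 1976.

\bibitem{KS} R.C.\ Kirby, L.C.\ Siebenmann, \emph{Foundational Essays on
Topological Manifolds, Smoothings, and Triangulations}, Ann.\ Math.\ Stud.,
vol.\ 88, Princeton University Press 1977.

\bibitem{KO} B.\ Kolev, \emph{Sous-groupes compacts d'hom\'eomorphismes de la
sph\`ere}, Enseign.\ Math.\ \textbf{52} (2006), 193--214.

\bibitem{MO} E.E.\ Moise, \emph{Geometric Topology in Dimensions $2$ and $3$},
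GTM 47, Springer 1977.

\bibitem{MU} I.\ Mundet i Riera, \emph{Automorphisms of generic gradient vector
fields with prescribed finite symmetries}, arXiv:1703.06837.

\bibitem{NE} M.H.A.\ Newman, \emph{A theorem on periodic transformations of
spaces}, Quart.\ J.\ Math.\ \textbf{2} (1931), 1--8.

\bibitem{PA} R.S.\ Palais, \emph{On the existence of slices for actions of
non-compact Lie groups}, Ann.\ of Math.\ \textbf{73} (1961), 295--323.

\bibitem{TV1} F.J.\ Turiel, A.\ Viruel, \emph{Finite $C^\infty$-actions are
described by a single vector field}, Rev.\ Mat.\ Iberoam.\ \textbf{30} (2014);
arXiv:1112.2881.

\bibitem{TV2} F.J.\ Turiel, A.\ Viruel, \emph{Smooth torus actions are described
by a single vector field}, Rev.\ Mat.\ Iberoam.\ \textbf{34} (2018);
arXiv:1509.04118.

\bibitem{TV3} F.J.\ Turiel, A.\ Viruel, \emph{Finite groups of diffeomorphisms
are topologically determined by a vector field}, arXiv:1811.05840.

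\bibitem{TV4} F.J.\ Turiel, A.\ Viruel, \emph{Smooth actions of connected compact
Lie groups with a free point are determined by two vector fields},
arXiv:2112.11299.

\bibitem{WH} H.\ Whitney, \emph{Regular families of curves}, Ann.\ of Math.\
\textbf{34} (1933), 244--270.

\end{thebibliography}
\end{document}
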